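# A short proof of Devyver's spectral theorem for Hardy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devyver proved that if a weight $W$ is built from a pair of "optimal approximate solutions" of an elliptic operator $P$, then $W^{-1}P$ has essential spectrum $[1,\infty)$ and finitely many eigenvalues below $1$. We give a short, self-contained proof. The approximate eigenfunctions are cut off by one period of $1-\cos$, so that a single integration by parts bounds their norm from below. No volume growth argument is needed, and Devyver's volume growth hypothesis can be deleted.

## 1. The theorem

### Setting

Let $\Omega$ be a connected noncompact Riemannian manifold without boundary, not necessarily complete; for example, a domain in $\mathbb R^n$. Let $\nu$ be a measure whose density is locally bounded above and away from zero. Consider

$$Pu=-\operatorname{div}(A\nabla u)+cu,\qquad q(\varphi,\psi)=\int_\Omega\big(A\nabla\varphi\cdot\nabla\bar\psi+c\,\varphi\bar\psi\big)\,d\nu .$$

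The divergence is taken with respect to $\nu$. The coefficients are real, measurable and locally bounded, and $A$ is symmetric and locally uniformly elliptic. Write $|\xi|_A^2=A\xi\cdot\bar\xi$. Equations are understood weakly, with test functions in the space $\mathrm{Lip}_c$ of compactly supported Lipschitz functions. "Near infinity" means outside a compact subset of $\Omega$.

Near infinity, let $u_0,u_1$ be positive locally Lipschitz functions with $Pu_j=V_ju_j$. Put

$$h=\sqrt{u_0u_1},\qquad t=\tfrac12\log\frac{u_1}{u_0},\qquad W=|\nabla t|_A^2=\tfrac14\Big|\nabla\log\frac{u_0}{u_1}\Big|_A^2 .$$

Assume that $W>0$ a.e. near infinity, and put

$$a=\frac{V_1+V_0}{2W},\qquad b=\frac{V_1-V_0}{2W}.$$

On the remaining compact set, $W$ may be any bounded positive function. Section 4 covers weights that vanish or are unbounded there.

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega,W\,d\nu)$. We assume that $q$ is bounded below in this space; Devyver assumes $q\ge0$. Let $H$ be the Friedrichs realization of $W^{-1}P$, that is, the self-adjoint operator associated with the closure of $q$.

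### The known result

Devyver [D1] calls $(u_0,u_1)$ a pair of *optimal approximate solutions at infinity* if the $u_j$ are $C^{1,\alpha}_{\rm loc}$ near infinity and the following conditions hold. (His function $X_1(u_0/u_1)$ is $1/(1+2t)$ in our notation.)

- **(D1)** $t\to+\infty$ at infinity.
- **(D2)** $a=o(t^{-2})$.
- **(D3)** $b=o(t^{-1})$.
- **(D4)** The push-forward of $h^2W\,d\nu$ under $1+2t$ is absolutely continuous, has infinite mass, and has subexponential volume growth.

The main theorem of [D1] says that, under (D1)–(D4), $\sigma_{\rm ess}(H)=[1,\infty)$ and the spectrum below $1$ consists of finitely many eigenvalues of finite multiplicity. The following statement contains it.

**Theorem.** *Suppose that $t\to+\infty$, $a\to0$ and $b\to0$ at infinity.*

*(i) Then $\sigma_{\rm ess}(H)=[1,\infty)$.*

*(ii) If also $4t^2a+2tb\ge-1$ near infinity, then the spectrum of $H$ below $1$ consists of at most finitely many eigenvalues, each of finite multiplicity.*

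*In particular, (D1)–(D3) imply both conclusions.*

### Previous proofs, and what is new

For optimal Hardy weights, built from exact solutions, the spectrum was determined by Devyver, Fraas and Pinchover [DFP]. For approximate solutions, the only proof I know is that of [D1]. It cuts off the waves $he^{ikt}$ on shells chosen inductively by a growth lemma for the measure in (D4). It locates the bottom of the essential spectrum by Persson's formula and Allegretto–Piepenbrink theory. It obtains finiteness from the Morse index theorem of [D2].

There are related results for the Laplace–Beltrami operator by Donnelly [Do], Kumura [K1, K2], and Charalambous and Lu [CL]. In [K1] the hypothesis is a limit for the Laplacian of the distance function on an end, with no volume assumption. The arguments in [K2, CL] first derive volume growth estimates and then select suitable annuli.

The new ingredient here is Step 2 below. It neither assumes nor proves a growth estimate, and it needs no selection of shells, because every sufficiently distant shell works. This shortens the proof and removes (D4).

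The other two steps use known ideas and are proved in full. Step 1 is a form of the supersolution calculation of [DFP]. Step 3 combines Jacobi's ground state identity with the discreteness of the Neumann spectrum. Basulto and Kamburov [BK, §2] use the same combination for a free boundary problem; a cutoff replaces their trace estimate here.

From spectral theory we use only the discreteness just mentioned and two textbook facts.

- **(F1)** If $\varphi\in\mathrm{Lip}_c$ and $P\varphi=WF$ with $\|F\|<\infty$, then $\varphi\in D(H)$ and $H\varphi=F$. Hence $\operatorname{dist}(\lambda,\sigma(H))\,\|\varphi\|\le\|F-\lambda\varphi\|$.
- **(F2)** (Min–max.) If $q(\varphi,\varphi)\ge\lambda\|\varphi\|^2$ on a subspace of finite codimension in $\mathrm{Lip}_c$, then the spectral subspace of $H$ for $(-\infty,\lambda)$ is finite-dimensional.

## 2. Proof of the theorem

After changing $h$ and $t$ on a compact set, but not changing $W$, we may assume that both are locally Lipschitz on all of $\Omega$, with $h>0$.

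### Step 1. A formula for $P(hf(t))$

Near infinity we have $\log u_1=\log h+t$ and $\log u_0=\log h-t$. Testing $Pu_j=V_ju_j$ against $\psi/u_j$ gives

$$-\operatorname{div}(A\nabla\log u_j)=V_j-c+|\nabla\log u_j|_A^2\qquad(j=0,1).$$

The half-sum and the half-difference of these two equations are equivalent, respectively, to

$$Ph=(1+a)Wh,\tag{1}$$

$$-\operatorname{div}(h^2A\nabla t)=b\,Wh^2.\tag{2}$$

Let $f$ be $C^1$ and piecewise $C^2$. The product rule gives

$$P(hf(t))=f(t)Ph-h^{-1}\operatorname{div}\big(f'(t)\,h^2A\nabla t\big).$$

Therefore, near infinity,

$$(W^{-1}P-1)\big(hf(t)\big)=h\,\big(-f''(t)+bf'(t)+af(t)\big).\tag{3}$$

These calculations only multiply weak equations by locally Lipschitz functions, so $A$ need not be smooth.

### Step 2. The spectrum contains $[1,\infty)$

Fix $k\ge0$ and $0<\varepsilon\le1$. Take $R>\min t$ so large that on a neighbourhood of $\{t\ge R\}$ Step 1 applies and $|a|,|b|\le\varepsilon/4$. Set

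$$\theta=\varepsilon(t-R),\qquad S=\{0<\theta<2\pi\},\qquad d\mu=h^2W\,d\nu .$$

The open set $S$ is relatively compact because $t\to\infty$, and nonempty because $\Omega$ is connected. So $0<\mu(S)<\infty$. Define

$$\varphi=h\,e^{ikt}(1-\cos\theta)\,\mathbf 1_S\in\mathrm{Lip}_c .$$

Testing (2) against $\mathbf 1_S\sin\theta\in\mathrm{Lip}_c$ gives

$$\varepsilon\int_S\cos\theta\,d\mu=\int_S b\sin\theta\,d\mu\le\frac\varepsilon4\,\mu(S).$$

Consequently

$$\|\varphi\|^2=\int_S(1-\cos\theta)^2d\mu\ \ge\ \int_S(1-2\cos\theta)\,d\mu\ \ge\ \tfrac12\mu(S).\tag{4}$$

The function $1-\cos\theta$ and its derivative vanish at $0$ and $2\pi$. So (3) and (F1) apply to $\varphi$, and

$$(H-1-k^2)\varphi=he^{ikt}\Big[-\varepsilon^2\cos\theta+(b-2ik)\,\varepsilon\sin\theta+(a+ikb)(1-\cos\theta)\Big]\mathbf 1_S .$$

The bracket has modulus at most $3(1+k)\varepsilon$. By (4),

$$\|(H-1-k^2)\varphi\|\le3(1+k)\varepsilon\,\mu(S)^{1/2}\le5(1+k)\varepsilon\,\|\varphi\|.\tag{5}$$

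Letting $\varepsilon\to0$ gives $1+k^2\in\sigma(H)$. Thus $[1,\infty)\subset\sigma(H)$. A half-line has no isolated points, so $[1,\infty)\subset\sigma_{\rm ess}(H)$.

### Step 3. The spectrum below $1$

**Claim.** *Let $g>0$ be locally Lipschitz on $\Omega$, with $(P-\lambda W)g\ge0$ outside a compact set $K$. Then the spectral subspace of $H$ for $(-\infty,\lambda)$ is finite-dimensional.*

Put $Q=q-\lambda\langle\cdot,\cdot\rangle$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Choose a smooth open set $U\Subset\Omega$ containing $\operatorname{supp}\chi$. For $v\in\mathrm{Lip}_c$, expanding the gradients gives

$$Q(gv,gv)=\int_\Omega g^2|\nabla v|_A^2\,d\nu+Q(g,g|v|^2).\tag{6}$$

By hypothesis, $Q(g,(1-\chi)g|v|^2)\ge0$. By local boundedness,

$$|Q(g,\chi g|v|^2)|\le C\int_U\big(|v|^2+|v||\nabla v|\big)\,dx .$$

Ellipticity on $U$ and Young's inequality now give constants $\kappa,C'>0$, independent of $v$, such that

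$$Q(gv,gv)\ge\kappa\int_U|\nabla v|^2dx-C'\int_U|v|^2dx .\tag{7}$$

The right side is nonnegative if $v|_U$ is orthogonal to the finitely many Neumann eigenfunctions of $U$ with eigenvalue below $C'/\kappa$. Multiplication by $g$ is a bijection of $\mathrm{Lip}_c$, so (F2) proves the claim.

For (i), take any $\lambda<1$ and $g=h$. By (1),

$$(P-\lambda W)h=(1-\lambda+a)Wh\ge0\quad\text{near infinity}.$$

So there is no essential spectrum below $1$. Together with Step 2, this proves (i).

For (ii), take $\lambda=1$ and $g=h\sqrt{\max(t,1)}$. By (3),

$$(P-W)g=\frac{1+2tb+4t^2a}{4t^2}\,Wg\ge0\quad\text{near infinity}.$$

The claim gives (ii). ∎

## 3. Examples and applications

### The hypotheses

Take $\Omega=\mathbb R$ and $A=1$, with $u_0=e^{-|x|}$ and $u_1=e^{|x|}$. Then $h=W=1$ and $t=|x|$.

- Let $d\nu=dx/(1+x^2)$ and $c=1$. Then $a=0$ and $b=2|x|/(1+x^2)$. Both parts of the theorem apply, although (D3) and (D4) fail.
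- Let $d\nu=dx$ and $c=1-\gamma/(1+x^2)$ with $\gamma>0$. Then $b=0$ and $4t^2a\ge-4\gamma$. By Kneser's oscillation criterion there are infinitely many eigenvalues below $1$ when $\gamma>1/4$. So the constant $-1$ in (ii) cannot be lowered.

### Bounded domains

We recover the principal application in [D1]. It concerns the improved Hardy inequalities of Barbatis, Filippas and Tertikas [BFT]. The case $i=0$ is a statement attributed to Agmon.

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, let $\delta$ be the distance to $\partial\Omega$, and let $D>\sup\delta$. Put

$$y_0=\frac\delta D,\qquad y_{j+1}=\frac1{1-\log y_j},\qquad J_i=\frac{(y_1\cdots y_i)^2}{4\delta^2},\qquad P_i=-\Delta-\sum_{0\le j<i}J_j .$$

**Corollary 1.** *For each $i\ge0$, the operator $J_i^{-1}P_i$ has essential spectrum $[1,\infty)$ and finitely many eigenvalues below $1$, counted with multiplicity. If $\Omega$ is mean convex and $D$ is so large that $\sum_{j=1}^iy_1\cdots y_j\le1$, then its spectrum is $[1,\infty)$.*

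*Proof.* First regard $\delta$ as a real variable. Then $y_j'/y_j=y_1\cdots y_j/\delta$. Start with the pair $(u_0,u_1)=(y_0,1)$, and repeatedly replace the pair by $(h,(1+2t)h)$. By induction, the $i$-th pair has ratio $u_0/u_1=y_i$, has weight $J_i$, and solves

$$-u''-\sum_{j<i}J_ju=0 .$$

The induction step is (3) with $a=b=0$ and $f$ affine. Each $u$ is a product of powers of the $y_j$, so $u'/u=O(1/\delta)$.

Now regard the $i$-th pair as functions on $\Omega$. Near $\partial\Omega$, the function $\delta$ is $C^2$, with $|\nabla\delta|=1$ and $\Delta\delta$ bounded [GT, §14.6]. Hence $W=J_i$ and

$$P_iu/u=-(u'/u)\Delta\delta=O(1/\delta).$$

Since $y_j\ge y_1$ for $j\ge1$, we get $a,b=O(\delta|\log\delta|^{2i})$. Also $t\to\infty$ and $t=O(|\log\delta|)$. Thus (D1)–(D3) hold.

The proof of (7) does not use semiboundedness, and $J_i$ has a positive lower bound on $U$. So (7) shows that the form is bounded below, and the theorem applies.

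If $\Omega$ is mean convex, then $-\Delta\delta\ge0$ in the sense of distributions [Ps]. For the $i$-th pair, $h^2=y_0/(y_1\cdots y_i)$, so

$$\frac{h'}h=\frac1{2\delta}\Big(1-\sum_{j=1}^iy_1\cdots y_j\Big)\ge0 .$$

Therefore $(P_i-J_i)h=-h'\Delta\delta\ge0$ on all of $\Omega$. Identity (6), with $g=h$ and $\lambda=1$, gives $H\ge1$. ∎

### Minimal submanifolds

Let $M^n\to\mathbb R^N$ be a proper minimal immersion of a connected manifold without boundary, with $n\ge3$. Let $r$ be the Euclidean distance to a fixed point. In [D1], a finite total curvature assumption is used to obtain Euclidean volume growth and a rate for $|\nabla r|\to1$. We assume only the limit.

**Corollary 2.** *If $|\nabla r|\to1$ at infinity, then $r^2(-\Delta_M)$ has spectrum $[(n-2)^2/4,\infty)$.*

*Proof.* Put $w=(n-2)^2/(4r^2)$, $u_0=r^{2-n}$ and $u_1=1$. Minimality gives $\Delta r^2=2n$. Hence

$$W=w|\nabla r|^2,\qquad V_0=n(n-2)\frac{1-|\nabla r|^2}{r^2},\qquad V_1=0 .$$

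So $t\to\infty$, $a,b\to0$ and $W/w\to1$. For $\lambda=1+k^2$, the functions $\varphi$ of Step 2 satisfy

$$(w^{-1}P-\lambda)\varphi=\frac Ww\,(W^{-1}P-\lambda)\varphi+\lambda\Big(\frac Ww-1\Big)\varphi .$$

Let $\varepsilon\to0$ and $R\to\infty$ in (5). This gives $[1,\infty)\subset\sigma(w^{-1}P)$. The reverse inclusion is Carron's inequality $\int_Mw|\psi|^2\le\int_M|\nabla\psi|^2$ for $\psi\in C_c^\infty(M)$ [C]. ∎

## 4. The weight on the compact set

In [D1], positivity and regularity of $W$ are imposed only near infinity. We check that our convention on the remaining compact set loses nothing.

**Weights that vanish.** If $W$ vanishes on a set of positive measure, then $W^{-1}P$ needs a definition. The standard one [AE] is as follows. Choose $m$ with $q+m\|\cdot\|^2\ge\|\cdot\|^2$. Let $\mathcal V$ be the Hilbert completion of $\mathrm{Lip}_c$ for this form. The natural map $j:\mathcal V\to L^2(W\,d\nu)$ is bounded and has dense range. Put $H=(jj^*)^{-1}-m$. This is the Friedrichs operator whenever the latter is defined.

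Our proof uses $H$ only through (F1) and (F2), and both still hold.

- In (F1), the hypothesis says that $\varphi=j^*(F+m\varphi)$ in $\mathcal V$. Hence $H\varphi=F$.
- For (F2), each $y\in D(H)$ has the lift $v=j^*(H+m)y$, with $jv=y$ and $\|v\|_{\mathcal V}^2=\langle(H+m)y,y\rangle$. Lift a finite-dimensional space on which $H-\lambda$ is negative definite, and approximate a basis by elements of $\mathrm{Lip}_c$. This gives a subspace of $\mathrm{Lip}_c$ of the same dimension on which $q-\lambda\|\cdot\|^2$ is negative definite. Its dimension is at most the codimension in (F2).

**Unbounded weights.** Arbitrary interior singularities cannot be allowed, since a pole $C|x|^{-2}$ with large $C$ creates essential spectrum below $1$. Suppose, however, that the $u_j$ are positive continuous $W^{1,2}_{\rm loc}$ solutions of $Pu_j=V_ju_j$ on all of $\Omega$, with $V_j\in L^\infty_{\rm loc}$. Then the proof works for $W=|\nabla t|_A^2$ on all of $\Omega$, even if this is unbounded on a compact set.

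Indeed, boundedness of $W$ there was used only for the term $\lambda\int\chi Wg^2|v|^2d\nu$ in the proof of (7). Since $2h^2\nabla t=u_0\nabla u_1-u_1\nabla u_0$, we have

$$-\operatorname{div}(h^2A\nabla t)=\tfrac12(V_1-V_0)h^2\quad\text{on }\Omega .$$

Test this against $(t-t(x_0))|\psi|^2$, where $\psi$ is supported in a small ball on which $|t-t(x_0)|\le\varepsilon$. Young's inequality gives

$$\int h^2W|\psi|^2d\nu\le4\varepsilon^2\int h^2|\nabla\psi|_A^2\,d\nu+C\int|\psi|^2d\nu .$$

Sum over $\psi=\zeta_lv$, for finitely many $\zeta_l\in C_c^\infty(U)$ supported in such balls and satisfying $\chi\le\sum\zeta_l^2\le1$. The term in question is then at most

$$C\varepsilon^2\int_U|\nabla v|^2dx+C_\varepsilon\int_U|v|^2dx .$$

For small $\varepsilon$, (7) follows as before.
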